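# Optimality of the Cross-Validated Lasso for High-Dimensional Regression with a Possible Change-Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Lasso with $n$ observations, $M$ covariates and a possible change-point, when the penalty level and the threshold are chosen by $K$-fold cross-validation and the estimator is refitted to the whole sample. We prove an oracle inequality with leading constant $1+o(1)$ and remainder of order $\log^5(nM)/n$ whenever $K/\log(nM)\to\infty$. In particular, leave-one-out cross-validation asymptotically matches the best tuning in hindsight. Neither sparsity nor a restricted eigenvalue condition is needed, and the Gaussian errors may have unknown and unequal variances. The search is restricted to fits with $o(n/\log^2(nM))$ active covariates; we remove this restriction for random linear designs and a wide range of $K$. The condition on $K$ is also necessary, and with a fixed number of folds the loss can exceed the best one by a factor of order $\log M$. Finally, we estimate the threshold at a nearly $n^{-1}$ rate without restricted eigenvalues.

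**Key words.** Cross-validation, Lasso, oracle inequalities, sample splitting, threshold models.

## 1. Introduction

Most of the theory of the Lasso (Tibshirani, 1996) concerns a penalty level computed from the error variance; see Bickel, Ritov and Tsybakov (2009) and the monograph of Bühlmann and van de Geer (2011). In applications the penalty is usually chosen by cross-validation. The paper of Lee, Seo and Shin (2016), henceforth LSS, shows this gap. Its oracle inequalities for threshold regression require a known variance and a uniform restricted eigenvalue (RE) condition, while its empirical results are tuned by leave-one-out cross-validation. LSS also ask whether the threshold can be estimated super-consistently without an RE condition.

In this paper, we determine how many folds make cross-validation optimal for the Lasso, with or without a change-point, and we use the result to address their question.

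Specifically, suppose that
$$Y_i=f_0(X_i,Q_i)+U_i,\qquad i=1,\dots,n, \tag{1.1}$$
where $X_i\in\mathbb R^M$ and $Q_i\in\mathbb R$ are deterministic and the $U_i$ are independent normal errors. The function $f_0$ is arbitrary. It is approximated by functions of the form
$$x'\beta+x'\delta\,1\{q<\tau\}, \tag{1.2}$$
which include linear regression as the case $\tau=-\infty$.

A tuning rule is *asymptotically optimal* if the ratio of its loss to the smallest loss among the candidates tends to one. Li (1987) proved this for leave-one-out selection among linear estimators, and Andrews (1991) allowed heteroskedasticity. Their arguments rely on linearity in the response, which the Lasso lacks.

The closest result for the Lasso is due to Chetverikov, Liao and Chernozhukov (2021). Under $s$-sparsity and conditions on sparse eigenvalues, they bound the loss of the cross-validated Lasso by a multiple of $s\log M\log(nM)/n$. Their number of folds is fixed, so leave-one-out is excluded. Homrighausen and McDonald (2014) prove consistency of leave-one-out in low dimension. Chatterjee and Jafarov (2015) obtain a slow rate for a modified procedure. The general inequalities of van der Vaart, Dudoit and van der Laan (2006) and Lecué and Mitchell (2012) treat estimators built from the training samples, and need further conditions to reach the refitted estimator. Miolane and Montanari (2021), Auddy et al. (2024) and Bellec (2025, 2026) study cross-validation and its approximations when $M$ is proportional to $n$, where an additive error $o(1)$ is enough. Bellec and Zhang (2021) analyze tuning by Stein's unbiased risk estimate, which needs a known variance. To our knowledge, asymptotic optimality of the cross-validated Lasso has not been established in the usual high-dimensional regime, where $M$ may far exceed $n$ and the best loss tends to zero.

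We make three contributions.

1. We prove an oracle inequality with leading constant $1+o(1)$ for the refitted Lasso when $K/\log(nM)\to\infty$. The design only has to satisfy a leverage bound, which holds for sub-Gaussian covariates with any covariance matrix.
2. We show that the inequality fails when $K=O(\log(nM))$. With a fixed $K$, such as five or ten, the loss can exceed the best one by a factor of order $\log M$, even in a sparse and correctly specified model.
3. We obtain a nearly $n^{-1}$ bound for the threshold without any RE condition.

Our main tool is the Gaussian change-of-variables formula, the finite-dimensional form of the formula of Ramer (1974). One application shows that a Lasso fit with small loss is sparse. This is an exponential version of an argument of Chetverikov et al. (2021), who use the degrees-of-freedom identity (Tibshirani and Taylor, 2012). A second application controls the correlation between the errors and the held-out predictions, which Bellec and Zhang's second-order Stein formula would do in mean square.

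Section 2 defines the estimator. Section 3 gives the oracle inequality and its converse, Section 4 treats the threshold, and Section 5 concludes. Appendix A verifies the design conditions, and Appendices B–D contain the proofs.

### Notation

We write $|\cdot|$ for the Euclidean norm, $|\cdot|_1$ for the sum of absolute values, and $\|v\|_n=|v|/\sqrt n$. The number of nonzero entries of $a$ is $\mathcal M(a)$. The $n\times 2M$ matrix $\mathbf X(\tau)$ has rows $(X_i',X_i'1\{Q_i<\tau\})$, and $X$ has rows $X_i'$. A set of observations used as a subscript selects those rows. We identify $f_0$ with its vector of values, and put $\mathbf y=(Y_1,\dots,Y_n)'$, $\alpha=(\beta',\delta')'$ and
$$\ell:=\log(nM),\qquad n\ge3.$$
The positive constants $c$ and $C$ may change from line to line and depend only on the numbered constants in the assumptions. "With high probability" means with probability at least $1-C/n$.

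## 2. Cross-Validated Lasso Estimation

As in LSS, let $\mathbf D(\tau)$ be the diagonal matrix of the $\|\cdot\|_n$-norms of the columns of $\mathbf X(\tau)$. Any other nonnegative weights may be used in Theorems 1 and 2. The Lasso on a set $T$ of observations minimizes
$$|T|^{-1}\,|\mathbf y_T-\mathbf X_T(\tau)\alpha|^2+\lambda|\mathbf D(\tau)\alpha|_1 . \tag{2.1}$$
If the minimizer is not unique, we take one whose active columns are linearly independent, by a measurable rule that uses only the problem (2.1). Such a minimizer exists, because moving along a null vector of the active columns leaves the criterion unchanged until a coefficient vanishes.

Split the sample into $K\ge2$ folds of size $m=n/K$. Leave-one-out is the case $K=n$. Let $\widehat\alpha(\lambda,\tau)$ be the Lasso on the whole sample and $\widehat\alpha_{-I}(\lambda,\tau)$ the Lasso without fold $I$. Define
$$CV(\lambda,\tau):=\frac1n\sum_I|\mathbf y_I-\mathbf X_I(\tau)\widehat\alpha_{-I}(\lambda,\tau)|^2,\qquad L(\lambda,\tau):=\|\mathbf X(\tau)\widehat\alpha(\lambda,\tau)-f_0\|_n^2 .$$

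Let $\mathcal C=\Lambda\times\mathbb T$ be a set of candidates, and fix an integer $\bar k\geq 1$. Call a pair *admissible* if each of its $K+1$ fits has at most $\bar k$ nonzero coefficients. Let $\widehat{\mathcal C}$ be the set of admissible pairs. The estimator is
$$(\widehat\lambda,\widehat\tau)\in\operatorname*{argmin}_{\widehat{\mathcal C}}CV,\qquad \widehat\alpha:=\widehat\alpha(\widehat\lambda,\widehat\tau),\qquad \widehat f:=\mathbf X(\widehat\tau)\widehat\alpha .$$
Unlike in LSS, the threshold is treated as a tuning parameter. The choice $\mathbb T=\{-\infty\}$ gives the ordinary cross-validated Lasso.

## 3. Oracle Inequalities

**Assumption 1.** (i) The $U_i$ are independent $N(0,\sigma_i^2)$ with $\sigma/C_1\le\sigma_i\le\sigma$. (ii) $\Lambda\subset(0,\infty)$ and $|\mathcal C|\le(nM)^5$. The candidates, weights and folds do not depend on $\mathbf y$.

Part (ii) allows every split of the sample and a geometric grid of penalties with ratio $1+1/n$. By Lemma 1(b) below, such a grid loses nothing against a continuum. The label $\tau$ may also record which covariate serves as the threshold variable.

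**Assumption 2 (Leverage).** For every $\tau\in\mathbb T$, every fold $I$, every $1\le k\le2\bar k$ and every $\alpha$ with $\mathcal M(\alpha)\le k$,
$$|\mathbf X_I(\tau)\alpha|^2\le C_0\,\frac{m+k\ell}{n}\,|\mathbf X(\tau)\alpha|^2 .$$

This says that no fold carries much more than its share of a sparse fit. It does not compare $|\mathbf X(\tau)\alpha|$ with any norm of $\alpha$, so columns may be arbitrarily correlated, or identical. Some leverage condition is unavoidable: if $X$ is the identity matrix, every held-out prediction is zero. Appendix A shows that Assumption 2 holds with high probability under the following condition.

**Assumption 3 (Random Design).** The $X_i$ are independent of each other and of the errors. For some positive semi-definite $\Gamma$, and all $i$ and $b$,
$$b'\Gamma b\le\mathbb E(X_i'b)^2,\qquad \|X_i'b\|_{\psi_2}^2\le C_2\,b'\Gamma b,$$
where $\|\cdot\|_{\psi_2}$ is the sub-Gaussian norm.

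Nothing is required of the eigenvalues of $\Gamma$.

### 3.1. Case I. Many Folds

Define
$$\omega:=\frac{\ell}{K}+\frac{\bar k\ell^2}{n}.$$

**Theorem 1.** *Let Assumptions 1 and 2 hold, and let $C\sqrt\omega\le\eta\le1/2$. With high probability, every admissible pair satisfies*
$$\big|CV(\lambda,\tau)-\|U\|_n^2-L(\lambda,\tau)\big|\le\eta L(\lambda,\tau)+\frac{C\sigma^2\ell^5}{\eta n}. \tag{3.1}$$
*Consequently,*
$$\|\widehat f-f_0\|_n^2\le(1+4\eta)\min_{\widehat{\mathcal C}}L+\frac{4C\sigma^2\ell^5}{\eta n}. \tag{3.2}$$

The benchmark in (3.2) is the realized loss of the full-sample Lasso, tuned with knowledge of $f_0$. The next theorem shows that the cap $\bar k$ costs little. It does not exclude good candidates, and for random designs it can be dropped.

**Theorem 2.** *(i) Let Assumptions 1 and 2 hold, with $\omega\le c$ and $\bar k\ge C\ell(m+\ell)$. With high probability, every pair with $L(\lambda,\tau)\le c\sigma^2\bar k/(n\ell)$ is admissible.*

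*(ii) Let Assumptions 1 and 3 hold, with $\mathbb T=\{-\infty\}$, non-random weights, folds and grid, and $f_0=X\beta_0$ for an arbitrary $\beta_0$. Let $\bar k=\lfloor n/\ell^3\rfloor$ and $C\ell^4\le K\le cn/\ell^6$. With high probability, if $\min_\Lambda L\le c\sigma^2/\ell^5$, then every minimizer of $CV$ over all of $\Lambda$ is admissible. Hence (3.2) holds for unrestricted cross-validation, with the minimum taken over all of $\Lambda$.*

For example, take leave-one-out with $\bar k=\lfloor n/\ell^3\rfloor$, and let $L^*=\min_{\mathcal C}L$. If $nL^*/(\sigma^2\ell^5)\to\infty$ and $\ell^4L^*/\sigma^2\to0$ in probability, then Theorems 1 and 2(i) give
$$\|\widehat f-f_0\|_n^2\,/\,L^*\to1\quad\text{in probability.}$$
This is the analogue of Li's theorem for the Lasso. Every prediction bound proved for a particular penalty in the grid, including those of LSS, is inherited up to the remainder.

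### 3.2. Case II. Few Folds

The term $\ell/K$ in $\omega$ cannot be removed.

**Theorem 3.** *Let $n\to\infty$, and let $K\ge2$ divide $n$, with $K=O(\log n)$. In each of the two cases below there is a linear model with the following properties. It has $M\asymp(n/K)^{2/3}$ covariates, $s\asymp\sqrt M$ nonzero coefficients and $\sigma_i=1$. It satisfies Assumption 2 with $C_0=4$ and $\bar k=M$, both for the $K$ folds and for leave-one-out. There are two penalty levels such that, for every grid that contains them and satisfies Assumption 1, the following holds with probability tending to one. The $K$-fold estimator has $\|\widehat f-f_0\|_n^2\ge cs\ell/n$, and*

*(i) if $K\le c\ell$, then $\|\widehat f-f_0\|_n^2\ge c\,(\ell/K)\min_\Lambda L$;*

*(ii) if $K/\ell\to x\in(0,\infty)$, then $\|\widehat f-f_0\|_n^2\ge(1+c_x)\min_\Lambda L$, where $c_x>0$.*

Here the cap is inactive, and the loss is far larger than the remainder in (3.2). So (3.2) holds with $\eta\to0$ over the class of designs in Assumption 2 **if and only if** $K/\log(nM)\to\infty$, given that $\bar k\ell^2/n\to0$.

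The mechanism is as follows. The noise level of a training sample exceeds that of the full sample by a factor of about $1+1/(2K)$. A good penalty lies of order $\sqrt{\log M}$ standard deviations into the tail of this noise. Refitting therefore divides the number of covariates that cross it by $\exp(c\log M/K)$. In our example these covariates are slightly correlated with the signal and cancel the shrinkage bias, so losing them is costly. That correlation can help the Lasso was observed by Hebiri and Lederer (2013).

## 4. Super-Consistency without Restricted Eigenvalues

Suppose now that $f_0$ has the form (1.2) with parameters $\alpha_0=(\beta_0',\delta_0')'$ and $\tau_0$. Let $Q_i=i/n$, and let $\mathbb T$ consist of the $Q_i$ in $[t_0,t_1]$, with $\tau_0\in\mathbb T$. Put $T_-=\{i:Q_i<t_0\}$ and $T_+=\{i:Q_i\ge t_1\}$. We update the threshold once by least squares, as in the two-step procedures of Lee et al. (2018) and Kaul, Jandhyala and Fotopoulos (2019):
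$$\widetilde\tau\in\operatorname*{argmin}_{\tau\in\mathbb T}\|\mathbf y-\mathbf X(\tau)\widehat\alpha\|_n^2 .$$

**Assumption 4.** (i) For every set $J$ of consecutive observations, every $1\le k\le2\bar k$, every $b$ with $\mathcal M(b)\le k$, and both signs,
$$|X_Jb|^2\le C_0\frac{|J|+k\ell}{n}|X_{T_\pm}b|^2.$$
(ii) $|X_J\delta_0|^2\ge\kappa^2|J|$ for some $\kappa>0$, whenever $J$ has $\tau_0$ as an end point and $|J|\ge C_0\ell$.

(iii) $\mathcal M(\alpha_0)\le s$ and $|\mathbf D(\tau_0)\alpha_0|_1\le C_3s$, with $s\ge1$.

Part (i) is another leverage bound, and part (ii) says that the regression jumps at $\tau_0$. Part (iii) follows from the bounds on coefficients and columns that LSS assume.

**Theorem 4.** *Let Assumptions 1 and 4 hold, with $K=n$ and $\bar k=\lfloor n/\ell^3\rfloor$. Suppose that $\Lambda$ contains a point between $4\sigma\sqrt{\ell/n}$ and $8\sigma\sqrt{\ell/n}$, and that $s^2\ell^9\le cn$. With high probability,*
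$$|\widetilde\tau-\tau_0|\le Cs^2\ell^3/n .$$
*Here $c$ and $C$ also depend on $\sigma$ and $\kappa$.*

Without an RE condition, the prediction loss is only guaranteed to be of order $s\sqrt{\ell/n}$. The proof shows that the error in the threshold is, up to logarithms, the *square* of this quantity. This answers the question of LSS affirmatively under the leverage bound, at the price of an extra factor $s\ell^2$. Cho and Li (2025) reach a nearly $n^{-1}$ rate with a singular covariance matrix by a different method, which assumes identically distributed covariates. Theorem 4 allows a deterministic design, or a covariance matrix that changes with $Q_i$.

## 5. Conclusions

Cross-validation tunes the Lasso optimally over designs with bounded leverage exactly when the number of folds grows faster than $\log(nM)$. Several questions remain. Our proofs use Gaussian errors, and we have not tried to minimize the power of $\ell$ in the remainder. For leave-one-out we have not removed the cap from the search, and our results do not cover fits whose number of active covariates is proportional to $n$. It would also be useful to know whether rescaling the penalty before refitting repairs cross-validation with few folds.

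# Appendices

## Appendix A. Sufficient Conditions for the Leverage Assumptions

**Proposition A.** *Let Assumption 3 hold, with $\bar k\ell\le cn$ and $|T_\pm|\ge n/C_2$. With high probability, Assumption 2 holds for all $\tau\in[t_0,t_1]$, and Assumptions 4(i) and 4(ii) hold, the latter with $\kappa^2=\delta_0'\Gamma\delta_0/2$ when this is positive. For $\tau=-\infty$, Assumption 2 holds without the condition on $T_\pm$.*

*Proof.* Fix a set $J$ of observations and a subspace of dimension $k$. Apply Bernstein's inequality on a $1/4$-net of the unit sphere of the seminorm $(b'\Gamma b)^{1/2}$, as in Vershynin (2018, Theorem 4.6.1). With probability at least $1-2e^{-u}$, every $b$ in the subspace satisfies
$$\big||X_Jb|^2-\mathbb E|X_Jb|^2\big|\le C\big(\sqrt{|J|(k+u)}+k+u\big)\,b'\Gamma b. \tag{A.1}$$
Take $u=Ck\ell$ and a union bound over supports, folds and intervals. For $\mathcal M(b)\le k\le2\bar k$ this gives
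$$|X_Jb|^2\le C(|J|+k\ell)\,b'\Gamma b,\qquad |X_{T_\pm}b|^2\ge cn\,b'\Gamma b.$$
So the inequality in Assumption 4(i) holds for folds as well as intervals. For $\tau\in[t_0,t_1]$,
$$|\mathbf X_I(\tau)\alpha|^2\le|X_I\beta|^2+|X_I(\beta+\delta)|^2,\qquad |X_{T_+}\beta|^2+|X_{T_-}(\beta+\delta)|^2\le|\mathbf X(\tau)\alpha|^2. \tag{A.2}$$
This yields Assumption 2. For $\tau=-\infty$, use the whole sample in place of $T_\pm$. Assumption 4(ii) is (A.1) on the line through $\delta_0$. ∎

## Appendix B. Proofs for Section 3.1

By rescaling, take $\sigma=1$, and let $\Sigma=\operatorname{diag}(\sigma_i^2)$. For a given pair $(\lambda,\tau)$, write $Z=\mathbf X(\tau)$ and let $\widehat\alpha$ now denote $\widehat\alpha(\lambda,\tau)$. Put
$$h=Z\widehat\alpha-f_0,\qquad r=U-h,\qquad \Delta_I=\widehat\alpha_{-I}-\widehat\alpha .$$
Let $d\in\mathbb R^n$ collect the held-out errors $d_I=(Z\widehat\alpha_{-I}-f_0)_I$. Then
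$$nL=|h|^2,\qquad n\,CV=|U|^2-2U'd+|d|^2,\qquad (d-h)_I=Z_I\Delta_I. \tag{B.1}$$
Let $\rho_k=C_0(m+k\ell)/n$ and $\rho=\rho_{2\bar k}$. Then $\rho\le2C_0\omega/\ell$, and we may assume $\rho\le1/100$. Assumption 2 gives
$$|Z_Ia|^2\le2\rho_k|Z_{I^c}a|^2\qquad\text{if }\mathcal M(a)\le k\le2\bar k. \tag{B.2}$$

**Lemma 1 (Basic Inequalities).** *Let $\widehat y(y)$ be the fitted vector of a Lasso problem with response $y$.*

*(a) $|\widehat y(y)-\widehat y(\bar y)|^2\le(y-\bar y)'(\widehat y(y)-\widehat y(\bar y))$. In particular, $\widehat y$ is unique, monotone and 1-Lipschitz.*

*(b) Replacing $\lambda$ by $\theta\lambda$ moves $\widehat y(y)$ by at most $|1-\theta|\,|y-\widehat y(y)|$.*

*(c) On the set of responses that give a fixed support and fixed signs, the active coefficients are affine in $y$. The linear part is the least squares map on the active columns.*

*(d) For every fold, $|Z_{I^c}\Delta_I|^2\le K^{-1}r'Z\Delta_I-r_I'Z_I\Delta_I$.*

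*Proof.* A vector $\alpha$ minimizes (2.1) exactly when $2Z_T'(y_T-Z_T\alpha)/(|T|\lambda)$ is a subgradient of $|\mathbf D(\tau)\cdot|_1$ at $\alpha$. Restricting this condition to the support gives (c). The other parts follow from monotonicity of subgradients. For (d), it reads
$$(r_{I^c}-Z_{I^c}\Delta_I)'Z_{I^c}\Delta_I\ge(1-1/K)\,r'Z\Delta_I .$$
For (b), it reads $(y-\widehat y-e)'e\ge\theta(y-\widehat y)'e$, where $e$ is the change in the fit. Part (a) is the same comparison for two responses. ∎

**Lemma 2 (Change of Variables).** *Let $G$ be a finite disjoint union of Borel sets. Let $v:G\to\mathbb R^n$ be affine on each of them, with linear part $J$. If $u\mapsto u+v(u)$ is injective on $G$, then*
$$\mathbb E\Big[1_G(U)\,|\det(\mathrm{Id}+J)|\exp\big(-U'\Sigma^{-1}v-\tfrac12v'\Sigma^{-1}v\big)\Big]\le1 .$$

*Proof.* By an affine change of variables, each piece contributes the $N(0,\Sigma)$-measure of its image. The images are disjoint. ∎

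We also use a standard bound. Let $\xi$ be a centered Gaussian vector with covariance at most $C\,\mathrm{Id}$, let $f$ be a fixed vector, and let $u\ge1$. Gaussian concentration and a union bound over the at most $(2M)^k$ supports of each size $k$ show that, with probability at least $1-e^{-u}$,
$$|\xi'(Za-tf)|\le C\sqrt{(\mathcal M(a)+1)\ell+u}\;|Za-tf|\qquad\text{for all }a\text{ and all }t\in\mathbb R. \tag{B.3}$$

**Lemma 3 (Sparsity of the Lasso).** *Consider one Lasso problem with at most $2M$ columns, an arbitrary mean $f$ and errors as in Assumption 1. Let $k$ be the size of its support and $e=\widehat y-f$. For $u\ge1$, with probability at least $1-2e^{-u}$,*
$$k\le C(\ell|e|^2+u).$$

*Proof.* Apply Lemma 2 with $v=e$, viewed as a function of the errors. Injectivity follows from Lemma 1(a). By Lemma 1(c), $J$ is an orthogonal projection of rank $k$, so the determinant is $2^k$. Markov's inequality and (B.3) with $\xi=\Sigma^{-1}U$ give
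$$k\log2\le C\sqrt{(k+1)\ell+u}\,|e|+C|e|^2+u\le\tfrac12(k+1)+C\ell|e|^2+2u .$$
Since $\log2>1/2$, the lemma follows. ∎

Take $u=C\ell$ and a union bound. With high probability, (B.3) holds for $\xi=U$, $f=f_0$ and all $\tau$, and all $K+1$ fits of all candidates satisfy
$$k\le C\ell(|e|^2+1). \tag{B.4}$$

**Lemma 4 (Held-Out Noise).** *Fix $\eta\in(0,1]$. With high probability, the following holds for all candidates and all $1\le k\le\bar k$. If $\mathcal M(\widehat\alpha_{-I})\le k$ for every fold, then*
$$|U'd|\le\eta|d|^2+C\ell\big(\eta^{-1}+\sqrt{k\ell}\big).$$

*Proof.* Fix the candidate and $k$. Let $G$ be the set of error vectors for which every training fit has at most $k$ nonzero coefficients. For $u,\bar u\in G$, (B.2) and Lemma 1(a) give
$$|d(u)-d(\bar u)|^2\le2K\rho_{2k}|u-\bar u|^2\le6C_0k\ell\,|u-\bar u|^2 .$$

Partition $G$ by the supports and signs of the $K$ training fits. On each piece $d$ is affine, with linear part $J_d$, say. The diagonal blocks of $J_d$ vanish, because $\widehat\alpha_{-I}$ does not use $\mathbf y_I$. By Lemma 1(c) and (B.2), the block row for fold $I$ has rank at most $\min(m,k)$ and squared operator norm at most $2\rho_k$. Hence
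$$\operatorname{tr}(\Sigma J_d)=0,\qquad \|J_d\|_F^2\le2K\min(m,k)\rho_k\le4C_0k\ell .$$

Let $t=c\min\{\eta,(k\ell)^{-1/2}\}$ and $v=\mp t\Sigma d$. For small $c$, the map $v$ is a contraction on $G$, so $u\mapsto u+v(u)$ is injective. Its linear part $J$ has zero trace and $\|J\|_F\le1/2$. The eigenvalues $z_i$ of $J$ therefore satisfy $\sum z_i=0$ and $\sum|z_i|^2\le1/4$. Since $\log|1+z|\ge\operatorname{Re}z-|z|^2$ for $|z|\le1/2$, we get $|\det(\mathrm{Id}+J)|\ge e^{-1/4}$. Lemma 2 now gives
$$\mathbb E\big[1_G\exp(\pm t\,U'd-t^2|d|^2/2)\big]\le e^{1/4}.$$
Apply Markov's inequality and a union bound over signs, candidates and $k$. On $G$ this gives $|U'd|\le t|d|^2/2+C\ell/t$, as required. ∎

**Proof of Theorem 1.** Let $\sqrt\omega\le\eta_0\le c$. Work on the events of (B.3), (B.4) and Lemma 4 with $\eta_0$. Fix an admissible pair and put
$$H^2=|h|^2+1,\qquad v_I=|Z\Delta_I|,\qquad V=\sum_Iv_I^2 .$$
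By Assumption 2,
$$|d-h|^2\le\rho V,\qquad |Z_{I^c}\Delta_I|^2\ge v_I^2/2 .$$
By (B.4), $\mathcal M(\widehat\alpha)\le C\ell H^2$ and $\mathcal M(\widehat\alpha_{-I})\le C\ell(H+v_I)^2$. Therefore (B.3) and Lemma 4 give
$$|U'h|\le C\ell H^2,\qquad |r'Z\Delta_I|\le C\ell(H+v_I)v_I,$$
$$|U'd|\le2\eta_0(|h|^2+\rho V)+C\ell/\eta_0+C\ell^2(H+\sqrt V). \tag{B.5}$$

Sum Lemma 1(d) over the folds. By (B.1), the last terms add up to
$$r'(h-d)=U'h-U'd+h'(d-h).$$
We obtain
$$\frac V2\le C\ell H\sqrt{\frac VK}+\frac{C\ell}{K}V+C\ell H^2+|U'd|+|h|\sqrt{\rho V}.$$
Insert (B.5). Since $\ell/K\le\omega$ and $\rho$ are small, the terms in $V$ can be absorbed on the left, and
$$V\le C(\ell H^2+\ell^4+\ell/\eta_0).$$

Because $\rho\le C\eta_0^2/\ell$, it follows that $|d-h|^2\le C\eta_0^2(H^2+\ell^3+1/\eta_0)$. Hence
$$\big||d|^2-|h|^2\big|\le\eta_0|h|^2+2\eta_0^{-1}|d-h|^2\le C\eta_0|h|^2+C\ell^3 .$$
Substitute the bound on $V$ into (B.5), and use $\ell^{5/2}H\le\eta_0H^2+\ell^5/\eta_0$. This gives
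$$|U'd|\le C\eta_0|h|^2+C\ell^5/\eta_0 .$$
By (B.1), the last two displays prove (3.1) with $\eta=C\eta_0$. Applying (3.1) to $(\widehat\lambda,\widehat\tau)$ and to the best admissible pair proves (3.2). ∎

**Proof of Theorem 2(i).** Let $B^2=c_1\bar k/\ell$, where $c_1$ is a small constant. By hypothesis, we may assume that $B^2$ is a large multiple of $m+\ell$. With high probability, $|U_I|\le C\sqrt{m+\ell}\le B/10$ for all folds, and then also $|U|/K\le B/10$.

Let $\widetilde y(\cdot)$ be the full-sample fit at penalty $(1-1/K)\lambda$, and put $\widetilde h=\widetilde y(\mathbf y)-f_0$. Lemma 1(b) gives
$$|\widetilde h-h|\le(|U|+|h|)/K. \tag{B.6}$$
Suppose that $|h|\le B/20$. Then $|\widetilde h|\le B/5$.

For each fold $I$, consider the sphere of radius $B$ among the vectors supported on $I$. Choose a $B/10$-net of it with at most $21^m$ points. Apply Lemma 3 with $u=C(m+\ell)$ to $\widetilde y(\mathbf y+z)$, whose mean is $f_0+z$, for $z=0$ and for all points $z$ of the nets. Each of these fits has error at most $|\widetilde h|+2B\le3B$. So with high probability, simultaneously over all such candidates, each has at most $\bar k$ active columns.

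For $z$ in the net, Assumption 2 and Lemma 1(a) now give
$$|\widetilde y_I(\mathbf y+z)-\widetilde y_I(\mathbf y)|\le\sqrt\rho\,B\le B/10.$$
Also $|\mathbf y_I-\widetilde y_I(\mathbf y)|\le3B/10$. By the Lipschitz property, $|\mathbf y_I-\widetilde y_I(\mathbf y+z)|\le B/2$ on the whole sphere. The residual $\mathbf y_I+z_I-\widetilde y_I(\mathbf y+z)$ thus has positive inner product with $z_I$ on the sphere. By Brouwer's theorem, it vanishes at some $z$ with $|z|\le B$.

At this $z$, the optimality condition for $\widetilde y(\mathbf y+z)$ is the optimality condition for the Lasso without fold $I$ at penalty $\lambda$. The training fit therefore has error at most $|\widetilde h|+B\le2B$. By (B.4), it has at most $\bar k$ active columns, and so does the full-sample fit. ∎

**Proof of Theorem 2(ii).** By Proposition A, Theorem 1 and part (i) apply conditionally on the design. We need three further bounds, which hold with high probability for all folds and all $\lambda$.

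First, $U_I$ is independent of $d_I$. Hence $|U_I'd_I|\le C\sqrt\ell\,|d_I|$, and
$$|U'd|\le C\sqrt{K\ell}\,|d|. \tag{B.7}$$
Second, $b_I:=\widehat\beta_{-I}-\beta_0$ is independent of $X_I$, and $m\ge C\ell$. So (A.1) gives $|d_I|^2\ge(m/2)\,b_I'\Gamma b_I$.

Third, $\mathcal M(\widehat\beta_{-I})\le n$. Apply (A.1) with $u=Cn\ell$ to all subspaces spanned by $\beta_0$ and at most $n$ coordinate vectors. This gives $|Xb_I|^2\le Cn\ell\,b_I'\Gamma b_I$.

Now let $\lambda$ minimize $CV$ over $\Lambda$. The minimizer of $L$ is admissible by part (i). Comparing with it, and using (3.1) and (B.7), we find
$$|d|^2\le C\big(n\min\nolimits_\Lambda L+\ell^5+K\ell\big)\le c'n/\ell^5,$$
where $c'$ is as small as we wish. Choose a fold with $|d_I|^2\le|d|^2/K$. Then $|Xb_I|^2\le C\ell|d|^2$.

The vector $X\widehat\beta_{-I}$ is the value of $\widetilde y$ at the response obtained by replacing $\mathbf y_I$ with $X_I\widehat\beta_{-I}$. By Lemma 1(a), $|\widetilde h|\le|Xb_I|+|U_I|+|d_I|$. Together with (B.6) and $m\le n/(C\ell^4)$, this shows that $|h|^2$ is a small multiple of $n/\ell^4$. By part (i), $\lambda$ is admissible. ∎

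## Appendix C. Proofs for Section 3.2

**The model.** Let $q=\lfloor m^{1/3}\rfloor$, $t_q=\sqrt{2\log q}$ and $b=t_q/4$. Take $q(q+1)$ columns of the $m\times m$ discrete cosine matrix, scaled to have squared length $m$. They are orthogonal, and their entries are at most $\sqrt2$ in absolute value. Stack $K$ copies, one for each fold, to obtain vectors $F_l,E_{lj}\in\mathbb R^n$ for $1\le l,j\le q$.

For a loading $g\in(0,1/4]$ chosen below, the covariates are the $F_l$ and the $gF_l+E_{lj}$. The mean is $f_0=bn^{-1/2}\sum_lF_l$. Thus $M=q(q+1)$, $s=q$ and $\ell\sim5\log q$.

Every fold carries exactly the fraction $1/K$ of $|X\beta|^2$. If $\mathcal M(\beta)\le k$, then $X\beta$ involves at most $2k$ of the orthogonal vectors, so $(X_i'\beta)^2\le4k|X\beta|^2/n$. This proves both claims about Assumption 2.

**Reduction to one block.** Multiply the coefficients by $\sqrt n$. Each Lasso problem then splits into $q$ independent copies of
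$$\min_a\ \tfrac12\Big(\zeta_0-a_0-g\sum_{j\ge1}a_j\Big)^2+\tfrac12\sum_{j\ge1}(\zeta_j-a_j)^2+t\Big(w|a_0|+\sum_{j\ge1}|a_j|\Big).$$
Here $w=(1+g^2)^{-1/2}$ and $t=\lambda\sqrt n/(2w)$. The $\zeta_j$ are independent and normal with variance $\nu^2$ and mean vector $(b,0,\dots,0)$. We have $\nu=1$ for the full sample and $\nu=\nu_K:=(1-1/K)^{-1/2}$ for a training sample. Let $R(\nu,t)$ be the mean squared error of the fit in one block.

By Lemma 1(a) and Gaussian concentration, with high probability and uniformly over the grid,
$$\sqrt{nL}=\sqrt{qR(1,t)}+O(\sqrt\ell),\qquad |d|=\sqrt{qR(\nu_K,t)}+O(\sqrt\ell).$$
The second relation uses $|d|^2=K^{-1}\sum_I|X\widehat\beta_{-I}-f_0|^2$. The bound (B.7) also holds. Since $K\ell=o(q)$, the selected value $\widehat t$ satisfies, for every $t$ in the grid,
$$\sqrt{R(\nu_K,\widehat t)}\le\sqrt{R(\nu_K,t)}+o(1),\qquad \sqrt{nL/q}=\sqrt{R(1,t)}+o(1), \tag{C.1}$$
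where the $o(1)$ terms are uniform. It remains to study $R$.

Let $z$ be standard normal with density $\phi$. Put $\mu_j(y)=\mathbb E(z-y)_+^j$ and $S_t(y)=\operatorname{sign}(y)(|y|-t)_+$. As $y\to\infty$,
$$\mu_1(y)\sim\phi(y)/y^2,\qquad \mu_2(y)\sim2\phi(y)/y^3. \tag{C.2}$$
The function $\psi(r)=r+gq\,\mathbb ES_t(\nu z+gr)$ is continuous and strictly increasing, with $\psi(0)=0$ and $\psi(b)\ge b$.

**Lemma 5 (Risk of a Block).** *Let $r=\min\{\psi^{-1}(b),tw\}$ and $W=q\,\mathbb ES_t(\nu z+gr)^2$. Then*
$$\big|\sqrt{R(\nu,t)}-\sqrt{r^2+W}\big|\le\nu+2g\sqrt W,\qquad W\ge2q\mu_2(t/\nu).$$

*Proof.* Put $a_j=S_t(\zeta_j+gr)$ for $j\ge1$, and
$$a_0=b-\psi(r),\qquad \bar\zeta_0=r+a_0+g\sum_{j\ge1}a_j.$$
Then $a_0\ge0$, and $a_0>0$ only if $r=tw$. So $a$ satisfies the optimality conditions when $\zeta_0$ is replaced by $\bar\zeta_0$. The error of that fit is $(\bar\zeta_0-b-r,a_1,\dots,a_q)$, and $\bar\zeta_0$ has mean $b$ and variance at most $g^2W$. By Lemma 1(a), restoring $\zeta_0$ moves the fit by at most $|\zeta_0-\bar\zeta_0|$, whose root mean square is at most $\nu+g\sqrt W$. This proves the first claim. The second holds because $y\mapsto\mathbb ES_t(\nu z+y)^2$ is even and convex. ∎

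**Proof of Theorem 3(i).** Take $g=1/(2K)$. By hypothesis, $t_q^2/K$ exceeds a large constant.

*A good penalty exists.* Let $\nu=1$ and $r_0=1/(gt_q)$, so that $r_0\le b/2$. Uniformly for $t\in[t_q/2,t_q]$,
$$\mathbb ES_t(z+gr_0)\asymp\phi(t)/t_q^2,\qquad \mathbb ES_t(z+gr_0)^2\asymp\phi(t)/t_q^3 .$$
So $\psi(r_0)>b$ at $t=t_q/2$ and $\psi(r_0)<b$ at $t=t_q$. Choose $t^*$ in between with $\psi(r_0)=b$. At $t^*$ we have $r=r_0$, $r_0^2\le K$ and $W\le Cb/(gt_q)\le CK$. By Lemma 5, $R(1,t^*)\le CK$.

*Cross-validation chooses a larger one.* As $t\to\infty$, $R(\nu_K,t)\to b^2$. Choose $t^\circ$ with $R(\nu_K,t^\circ)\le2b^2$, and let the grid contain $t^*$ and $t^\circ$. By (C.1) and Lemma 5, $q\mu_2(\widehat t/\nu_K)\le Ct_q^2$. Define $y_0\in[t_q/2,t_q]$ by $q\phi(y_0)=C't_q^5$, where $C'$ is a large constant. By (C.2),
$$\widehat t\ge\nu_Ky_0\ge y_0\big(1+1/(2K)\big).$$

*The refit is biased.* Since $gb\le y_0/(4K)$, we have $\widehat t-gb\ge y_0(1+1/(4K))$. Hence
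$$gq\,\mu_1(\widehat t-gb)\le Ct_q\,\frac{t_q^2}{K}\exp\Big(-\frac{t_q^2}{16K}\Big)\le\frac b2 .$$
For $\nu=1$ and $t=\widehat t$, this gives $\psi(b/2)\le b$, and so $r\ge b/2$. By Lemma 5, $\sqrt{R(1,\widehat t)}\ge b/4-1$. Thus $R(1,\widehat t)\ge c\ell$ while $R(1,t^*)\le CK$, and (C.1) completes the proof. ∎

**Proof of Theorem 3(ii).** Take $g=16/t_q^2$. By hypothesis, $t_q^2/(2K)\to y:=1/(5x)$. For $\nu\in\{1,\nu_K\}$, define
$$A(\nu,t)=2gq\,\mu_1(t/\nu)/t_q.$$
For $A>0$, let $\varrho\in(0,1/4)$ solve $\varrho+A\sinh(16\varrho)=1/4$, and put
$$\Psi(A)=\varrho^2+\tfrac18A\cosh(16\varrho)=\varrho^2+\tfrac18\big(\tfrac14-\varrho\big)\coth(16\varrho).$$
The last expression is strictly convex in $\varrho$ and diverges at $0$. At $\varrho=1/4$ it has value $1/16$ and positive slope. So $\Psi$ has a unique minimizer $A^*\in(0,\infty)$, and $\Psi(A^*)<1/16$.

Suppose that $A(\nu,t)\to A\in(0,\infty)$ along a sequence. Then $t/t_q\to1$. By (C.2), shifting $t$ by $\mp gr$ multiplies $\mu_j(t/\nu)$ by $e^{\pm16r/t_q}+o(1)$, uniformly for $r\in[0,b]$. Therefore
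$$\psi(r)/t_q=r/t_q+A\sinh(16r/t_q)+o(1).$$
In Lemma 5 we thus have $r/t_q\to\varrho$ and $W/t_q^2\to A\cosh(16\varrho)/8$. Hence $R(\nu,t)/t_q^2\to\Psi(A)$.

The two extreme cases follow because $\mu_1$ and $\mu_2$ are decreasing. If $A(\nu,t)\to0$, then $r/t_q\to1/4$, so $\liminf R/t_q^2\ge1/16$. If $A(\nu,t)\to\infty$, then $W/t_q^2\to\infty$, so $R/t_q^2\to\infty$.

Let the grid contain $t^*$ and $t^\circ$, where $A(1,t^*)=A(\nu_K,t^\circ)=A^*$. By (C.1) and the preceding limits, $A(\nu_K,\widehat t)\to A^*$. Since $1-\nu_K^{-2}=1/K$, (C.2) gives $A(1,\widehat t)\to A^*e^{-y}$. Therefore $R(1,\widehat t)\asymp\ell$ and
$$R(1,\widehat t)/R(1,t^*)\to\Psi(A^*e^{-y})/\Psi(A^*)>1 .$$
By (C.1), the theorem follows. ∎

## Appendix D. Proofs for Section 4

**Proof of Theorem 4.** Assumption 4(i) for single observations implies Assumption 2, by (A.2). The condition $s^2\ell^9\le cn$ makes $n$ large, and hence $\omega$ small.

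Let $\lambda_0$ be the grid point in the statement. With high probability, $2|U'\mathbf X(\tau_0)a|/n\le\lambda_0|\mathbf D(\tau_0)a|_1$ for all $a$. Comparing the criterion (2.1) at its minimizer and at $\alpha_0$ then gives
$$L(\lambda_0,\tau_0)\le2\lambda_0|\mathbf D(\tau_0)\alpha_0|_1\le Cs\sqrt{\ell/n}.$$
By Theorem 2(i), this pair is admissible. Theorem 1 and (B.4) now give
$$\widehat L:=\|\widehat f-f_0\|_n^2\le Cs\sqrt{\ell/n},\qquad k:=\mathcal M(\widehat\alpha)+s\le C\ell(n\widehat L+1)+s .$$
In particular, $k\ell\widehat L\le Cs^2\ell^3$. Also $k\le2\bar k$.

Whatever the value of $\widehat\tau$, the vector $\widehat f-f_0$ equals $X(\widehat\beta-\beta_0)$ on $T_+$ and $X(\widehat\beta+\widehat\delta-\beta_0-\delta_0)$ on $T_-$. Fix $\tau\in\mathbb T$. Let $J$ be the set of the $N=n|\tau-\tau_0|$ observations that $\tau$ and $\tau_0$ classify differently. By Assumption 4(i), the vectors
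$$X_J(\widehat\beta-\beta_0)\qquad\text{and}\qquad X_J(\widehat\beta+\widehat\delta-\beta_0-\delta_0)$$
have norm at most $E$, where
$$E^2=C_0(N+k\ell)\widehat L\le C(N\widehat L+s^2\ell^3).$$
Call them $e$ and $\bar e$ in the appropriate order, and let $\gamma=\pm X_J\delta_0$ with the appropriate sign. Then
$$\begin{aligned}|\mathbf y-\mathbf X(\tau)\widehat\alpha|^2-|\mathbf y-\mathbf X(\tau_0)\widehat\alpha|^2&=|U_J-\gamma-e|^2-|U_J-\bar e|^2\\&\ge|\gamma|^2-2|\gamma|E-E^2-2|U_J'\gamma|-4|U_J|E .\end{aligned}$$

With high probability, $|U_J'\gamma|\le C\sqrt\ell\,|\gamma|$ and $|U_J|^2\le C(N+\ell)$ for all $\tau$. Suppose that $N\ge C's^2\ell^3$ for a large constant $C'$. Then $|\gamma|^2\ge\kappa^2N$ by Assumption 4(ii), while $E^2/N$ and $\ell/N$ are as small as we wish. The right side is therefore positive, and $\tau$ cannot equal $\widetilde\tau$. ∎
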